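# Escape time, selected solution and critical learning rate of one-pass SGD in overparameterized quadratic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-pass stochastic gradient descent (SGD) for a quadratic network with $p$ hidden units learning a teacher with $p^*\le p$ orthonormal units. The learning rate is fixed and the input dimension $N$ diverges. We prove that escape from the plateau takes $N\log N/(2\omega)+O(N)$ samples, with $\omega$ in closed form, and we identify the law of the $O(N)$ term. The optimal learning rate follows, and at this rate overparameterization shortens the escape by a factor below two. In an explicit range of learning rates, we then prove that SGD converges to a zero-error solution. This solution is the polar factor of the initial overlap plus an independent Gaussian matrix of explicit variance. The rule that SGD selects the solution closest to initialization is therefore exact only as the learning rate vanishes. Finally, convergence is impossible above the learning rate $pp^*/(4(p^*+2))$. This threshold is sharp for $p^*=1$ and for all large $p^*$, at every student width, and it is within a factor six of the proved range otherwise.

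## 1 Introduction

We consider a two-layer network with quadratic activation, trained online on the labels of a teacher of the same form. The student has $p$ hidden units and the teacher has $p^*$. Two questions organize the paper.

1. *Overparameterization.* How do the number of samples needed and the admissible learning rates depend on $p$?
2. *Implicit bias.* Rotations of the hidden layer generate a manifold of zero-error solutions. Which point does SGD reach?

For $p=p^*=1$ the problem is phase retrieval, where online methods succeed from a random start with about $N\log N$ samples, up to logarithmic factors [1, 2]. The order parameters follow ordinary differential equations (ODEs) on bounded time intervals [3, 4, 5], and these give convergence from a warm start [6]. Rangriz [7] computed the plateau at finite learning rate and the Ornstein–Uhlenbeck fluctuations around it, again on bounded intervals. For $p^*=1$, any $p$ and fixed norms, Arnaboldi et al. [8] estimated exit times from linearized equations and found that width gains only a constant factor. For online PCA, Dey [9] located a sharp transition on the scale $N\log N$.

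For $p^*>1$, the population gradient flow was solved in [10]. Scaling laws for SGD on the Stiefel manifold were proved in [11], and the quotient geometry and a commuting case of implicit bias were studied in [12]. Our starting point is the work of Bocchi et al. [13], who analyzed the ODEs at small learning rate with unconstrained norms. They found that $p$ affects only a prefactor of the escape, and observed numerically that the optimal learning rate is linear in $p$. They also argued, under a closure assumption, that a conservation law selects the solution closest to the initialization.

Here we treat the algorithm itself, at fixed learning rate and over an infinite time horizon. Theorem 1 gives the escape time. Theorem 2, our main result, gives convergence and the law of the selected solution. Theorem 3 gives the learning rate above which convergence fails.

The sampling noise accumulated on the plateau has the same size $N^{-1/2}$ as the initial overlap, so it enters the limit. It is a known idea that noise near an unstable point acts as a random initial condition [14, 15]. We prove the version needed here, and combine it with a global analysis of the ODEs and with control of the iterates near the solution manifold.

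## 2 The model

Write $r=p^*$ and $\theta=1/r$, and let $p\ge r$ be fixed. Inputs $x$ are standard Gaussian in $\mathbb R^N$. The teacher is a matrix $U\in\mathbb R^{N\times r}$ with orthonormal columns. The student is $W\in\mathbb R^{p\times N}$, whose rows are the weights of [13] divided by $\sqrt{pN}$. With $u=U^Tx$ and $\lambda=Wx$, the outputs and the residual are

$$y=\theta|u|^2,\qquad \hat y=|\lambda|^2,\qquad \Delta=y-\hat y=x^TDx,\qquad D=\theta UU^T-W^TW .$$

The order parameters are $X=(m,Q)$, with $m=WU$ and $Q=WW^T$. We also put $P=Q-mm^T\succeq0$ and $\delta=\operatorname{tr}D=1-\operatorname{tr}Q$. Matrix norms are Frobenius norms. The population risk is

$$\mathcal R=\mathbb E\Delta^2=\delta^2+2\|D\|^2=\delta^2+2\theta-4\theta\|m\|^2+2\|Q\|^2 .$$

It vanishes exactly at the points $W=\sqrt\theta\,SU^T$ with $S^TS=I_r$. If $m$ has full rank, the closest such point to $W$ is given by the polar factor

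$$\mathsf S(m)=m(m^Tm)^{-1/2}.$$

## 3 Online learning

SGD on the loss $\Delta^2$, with the learning rate $\eta$ of [13] and a fresh input at each step, reads

$$W_{n+1}=W_n+\frac{\gamma}{N}\Delta_n\lambda_nx_n^T,\qquad \gamma=\frac{4\eta}{p}.\tag{1}$$

We measure time by $t=n/N$, which is called $\alpha$ in [13]. The mean drift of $X$ gives the ODEs (Appendix A.1)

$$\dot m=\gamma(\delta+2\theta-2Q)m,\qquad \dot Q=2\gamma(\delta Q+2\theta mm^T-2Q^2)+\gamma^2\mathcal N,\tag{2}$$

where $\mathcal N=\mathbb E[\Delta^2\lambda\lambda^T]$. We keep the $\gamma^2$ term throughout.

**Initialization of the student network.** We assume that $W_0$ is independent of the data and that, as $N\to\infty$,

$$Q_0=I/p+O_{\mathbb P}(N^{-1/2}),\qquad \sqrt{pN}\,m_0\Rightarrow G_0\tag{3}$$

for some random $p\times r$ matrix $G_0$. For Gaussian or uniformly random orthogonal rows, $G_0$ has independent standard Gaussian entries. The choice $m_0=0$ is also allowed.

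## 4 Results

Set

$$a=\frac2r,\qquad b=\frac2{p+2},\qquad c=a+b+ab,$$

and define two learning rates,

$$\gamma_s=\frac r{r+2},\qquad \gamma_e=\frac{2a}{(1+a)c}=\gamma_s\,\frac{2(p+2)}{p+r+4}.$$

We have $\gamma_e\ge\gamma_s$, with equality only for $p=r$. In Section 4.1 we assume $0<\gamma<\gamma_e$.

### 4.1 Different regimes during learning

**Norm learning.** The line $m=0$, $Q=qI$ is invariant under (2). On it, $z=(p+2)q$ obeys

$$\dot z=\gamma zF(z),\qquad F(z)=\gamma(1+b)z^2-2(1+\gamma)z+2+\gamma(1+a),\qquad z(0)=1+\frac2p.\tag{4}$$

Since $F(1)=\gamma(a+b)>0$ and $F(1+a)=\gamma(1+a)c-2a<0$, the roots of $F$ satisfy $1<z_-<1+a<z_+$. As $z(0)\le1+a$, the solution converges monotonically and exponentially to $z_-$.

**The plateau.** The plateau is the fixed point $(0,q_*I)$, with $q_*=z_-/(p+2)$. Along (4), a small overlap grows at the rate $\beta(t)=\gamma(1+a-z(t))\ge0$. This rate converges to

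$$\omega=\frac{c\gamma-1+\sqrt\Lambda}{1+b}>0,\qquad \Lambda=1-2b\gamma-c\gamma^2.\tag{5}$$

For small $\gamma$ we have $\omega=a\gamma-\tfrac12(a+b)\gamma^2+O(\gamma^3)$. The first term is the rate found in [13]. At fixed $\gamma$, the full rate increases strictly with $p$, because $F$ increases with $b$.

With $A(t)=\int_0^t\beta$, define $K=\exp\int_0^\infty(\beta-\omega)\,dt$ and

$$\sigma^2=\frac{p\gamma^2}{p+2}\int_0^\infty e^{-2A(t)}\,z\left[(1+a-z)^2+a(1+a)+bz^2\right]dt.\tag{6}$$

Let $G_1$ be a standard Gaussian $p\times r$ matrix independent of $G_0$, and put

$$Z=\frac K{\sqrt p}(G_0+\sigma G_1),\qquad t_\star=\frac{\log N}{2\omega}.$$

Since $\sigma>0$, the matrix $Z$ has full rank almost surely.

**Time of escape.** Let $\tau_\varepsilon$ be the first time at which $\|m\|\ge\varepsilon$.

**Theorem 1.** *Let $0<\gamma<\gamma_e$. For every sufficiently small $\varepsilon>0$, as $N\to\infty$,*

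$$\tau_\varepsilon-t_\star\ \Rightarrow\ \frac1\omega\log\frac{\varepsilon}{\|Z\|}+h_\varepsilon(Z),$$

*where $h_\varepsilon$ is a deterministic function with $\sup|h_\varepsilon|\le C\varepsilon^2$.*

For a random initialization, $\|Z\|^2$ is $K^2(1+\sigma^2)/p$ times a $\chi^2_{pr}$ variable. The leading number of samples is $N\log N/(2\omega)$, and it can be minimized exactly.

**Corollary.** *On $(0,\gamma_e)$ the rate $\omega$ has a unique maximum, given by*

$$\gamma_{\rm opt}=\frac1c\left(\sqrt{\frac{c(a+b)}{1+a}}-b\right),\qquad \omega_{\rm opt}=\sqrt{1+\frac{2(p+2)}{r(p+r+4)}}-1 .$$

As $p$ goes from $r$ to infinity, $\omega_{\rm opt}$ increases from $\sqrt{1+1/r}-1$ to $\sqrt{1+2/r}-1$. The gain is less than two, and it tends to two as $r\to\infty$. For large $p$ we obtain $\eta_{\rm opt}\sim\frac p4\sqrt{r/(r+2)}$, which accounts for the linear scaling seen numerically in [13].

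**Zero-error region.** We now follow SGD to infinite time.

**Theorem 2.** *Assume one of the following:*

- *(i) $0<\gamma<\dfrac r{6(r+1)}$;*
- *(ii) $0<\gamma<\gamma_s$, and either $r=1$ or $r\ge2000$.*

*Then, with probability tending to one as $N\to\infty$, the iterates $W_n$ converge as $n\to\infty$ to a zero-error solution $\sqrt\theta\,S_\infty U^T$. Moreover,*

$$\big(\sqrt{pN}\,m_0,\ S_\infty\big)\ \Rightarrow\ \big(G_0,\ \mathsf S(G_0+\sigma G_1)\big).\tag{7}$$

*For each $0<\varepsilon<2\theta$, the risk first falls below $\varepsilon$ after $Nt_\star+O_{\mathbb P}(N)$ samples.*

The solution closest to a random initialization is $\mathsf S(G_0)$, so $\sigma$ measures the departure from the rule of [13]. Appendix A.6 shows that $\sigma^2\ge\gamma/6$, and that $\sigma^2=O(\gamma)$ as $\gamma\to0$. This has four consequences.

- The closest-solution rule holds in the limit $\gamma\to0$, with an error of order $\sqrt\gamma$.
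- At fixed $\gamma$ and $p\ge2$, the selected and closest solutions differ almost surely in the limit. Indeed, given $G_0$, the law of $\mathsf S(G_0+\sigma G_1)$ has a density on a manifold of positive dimension. For $p=r=1$, the two solutions differ with probability $\pi^{-1}\arctan\sigma$.
- If $m_0=0$, the ODEs never leave the plateau. SGD still escapes at time $t_\star+O_{\mathbb P}(1)$, and $S_\infty$ is asymptotically uniform.
- If $p=r\ge2000$ and $\gamma\uparrow\gamma_s$, then $\sigma\to\infty$. The selected solution becomes independent of the initialization.

### 4.2 Stability of the zero-error manifold

The bound $\gamma<\gamma_s$ cannot be raised, however wide the student is.

**Theorem 3.** *Let $\gamma>\gamma_s$. There is $c_0>0$ such that, for all large $N$ and every $W_0$ with positive risk, $\limsup_n\mathcal R(W_n)\ge c_0$ almost surely.*

For $r=1$ and for $r\ge2000$, the critical learning rate is therefore exactly

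$$\eta_c=\frac{p\,p^*}{4(p^*+2)}\qquad\text{for every }p\ge p^*.$$

Overparameterization opens a window $\gamma_s<\gamma<\gamma_e$ in which SGD leaves the plateau but never converges to zero risk. For large $p$, the rate $\gamma_{\rm opt}\to\sqrt{\gamma_s}$ lies in this window.

## 5 Discussion

The polar factor is conserved along the ODE trajectories at every learning rate, and Lemma 2 proves this without the closure assumption of [13]. For the algorithm, however, the conserved value is set by two contributions of the same order in $N$. One is the initialization, and the other is the noise of the first $O(N)$ samples. Later samples have a vanishing effect on it.

Width improves the escape exponent by a bounded factor and leaves $\gamma_s$ unchanged. In a wide student, the constant learning rate that escapes fastest is too large for convergence.

We have not settled convergence for $2\le r<2000$ and $r/(6(r+1))\le\gamma<\gamma_s$, nor at $\gamma=\gamma_s$. The first gap concerns only the ODEs: Theorem 2 holds for any $\gamma<\gamma_s$ at which the conclusion of Lemma 4 holds. The constant 2000 is not optimized.

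## Appendix

Constants $C,\nu>0$ may depend on $p,r,\gamma$, but not on $N$. We write $\mathbb E_n$ for expectation given the first $n$ steps, and $\dot f$ for the derivative of $f(X)$ along (2).

### A.1 Dynamical equations

Wick's theorem gives

$$\mathbb E[\Delta xx^T]=\delta I+2D,\qquad \mathbb E[\Delta^2xx^T]=\mathcal RI+4\delta D+8D^2.\tag{8}$$

The exact increments under (1) are

$$m_{n+1}-m_n=\frac\gamma N\Delta\lambda u^T,\qquad Q_{n+1}-Q_n=\frac1N\Big(2\gamma\Delta+\gamma^2\Delta^2\frac{|x|^2}N\Big)\lambda\lambda^T .$$

By homogeneity, $\mathbb E[\Delta^2|x|^2\lambda\lambda^T]=(N+6)\mathcal N$. Together with (8), this yields (2), where

$$\mathcal N=\mathcal RQ+4\delta(\theta mm^T-Q^2)+8\big(\theta^2mm^T-\theta Qmm^T-\theta mm^TQ+Q^3\big).$$

It follows that

$$\dot P=2\gamma(\delta P-QP-PQ)+\gamma^2\mathcal N.\tag{9}$$

Gaussian hypercontractivity gives $\|\Delta\|_{L^k}\le C_k\sqrt{\mathcal R}$. Hence, for $X_n$ in a bounded set and conditionally on the past,

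$$\|X_{n+1}-X_n\|_{L^k}\le\frac{C_k\sqrt{\mathcal R_n}}N,\qquad \mathbb E_n[f(X_{n+1})-f(X_n)]=\frac{\dot f(X_n)}N+O\Big(\frac{\mathcal R_n}{N^2}\Big).\tag{10}$$

The second formula follows from Taylor's theorem when $f$ is a polynomial or is smooth with compact support. For $f=m$ it has no error term.

At $m=0$, the $Q$-equation is

$$\dot Q=\gamma Q\big[2\delta+\gamma\mathcal R-4(1+\gamma\delta)Q+8\gamma Q^2\big].$$

Taking $Q=qI$ gives (4), whose smaller root is $z_-=(1+\gamma-\sqrt\Lambda)/(\gamma(1+b))$. This proves (5).

Let $\mathcal L(t)$ be the linearization of the $Q$-equation along (4). It acts by one scalar on multiples of $I$ and by another on traceless matrices. As $t\to\infty$, these scalars converge respectively to

$$-2\gamma z_-\sqrt\Lambda<0\qquad\text{and}\qquad-4\gamma q_*\sqrt\Lambda<0.\tag{11}$$

### A.2 Orbits leaving the plateau and conservation of the polar factor

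In this subsection $Z$ is a deterministic $p\times r$ matrix.

**Lemma 1.** *There is a unique maximal solution $X_Z$ of (2) such that, as $t\to-\infty$,*

$$m(t)=e^{\omega t}\big(Z+O(e^{2\omega t})\big),\qquad Q(t)=q_*I+O(e^{2\omega t}).\tag{12}$$

*The bounds are uniform for bounded $Z$, and $X_{e^{\omega s}Z}(t)=X_Z(t+s)$.*

*Proof.* Put $Y=Q-q_*I$. Then $\dot Y=\mathcal L(\infty)Y+\mathcal H(m,Y)$, where the polynomial $\mathcal H$ vanishes to second order. A solution satisfying (12) solves

$$m(t)=e^{\omega t}\Big[Z-\gamma\int_{-\infty}^te^{-\omega s}(\operatorname{tr}Y+2Y)m\,ds\Big],\qquad Y(t)=\int_{-\infty}^te^{(t-s)\mathcal L(\infty)}\mathcal H(m,Y)\,ds .$$

Use the norm $\sup_{t\le-T}e^{-\omega t}(\|m\|+\|Y\|)$. By (11), the right side has Lipschitz constant $O(e^{-\omega T})$ on any fixed ball. For large $T$ it is a contraction of a ball of radius greater than $\|Z\|$. Inserting the fixed point into the second equation and then into the first gives (12). The last identity follows from uniqueness. ∎

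**Lemma 2.** *Let $Z$ have full rank. In the singular bases of $Z$, both components of $X_Z$ are diagonal, the last $p-r$ entries of $Q$ are equal, and $P\succ0$. Moreover, $\mathsf S(m(t))=\mathsf S(Z)$ for all $t$.*

*Proof.* Equations (2) are equivariant under $(m,Q)\mapsto(OmO'^T,OQO^T)$ for orthogonal $O,O'$. We may therefore take $Z$ diagonal with positive entries. It is then fixed by $O=\operatorname{diag}(E,O'')$ and $O'=E$, for every diagonal sign matrix $E$ and every $O''\in O(p-r)$. By uniqueness, $X_Z$ is fixed by these maps too, which forces the stated form.

Each diagonal entry of $m$ solves a homogeneous linear equation, so it stays positive. Thus $\mathsf S(m)$ is constant. As long as $P\succeq0$, the state is realized by some $W$, so $\mathcal N\succeq0$. Equation (9) then keeps the entries of $P$ positive. ∎

The same argument applies to the solution of (2) started from $Q=I/p$ and any full-rank $m$, which is the setting of [13].

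### A.3 Time of escape

From now on $Z$ is the random matrix of Section 4.1.

**Proposition 3.** *Let $0<\gamma<\gamma_e$. Jointly with (3), the SGD path $X(t_\star+\cdot)$ converges in law to $X_Z$, locally uniformly on the interval where $X_Z$ exists. For every $\varepsilon>0$,*

$$\lim_{T\to\infty}\limsup_{N\to\infty}\mathbb P\Big(\sup_{t\le t_\star-T}\|m(t)\|\ge\varepsilon\Big)=0.$$

*Proof.* **Step 1: martingale errors.** Let $\zeta_n=(\zeta^m_n,\zeta^Q_n)=X_{n+1}-\mathbb E_nX_{n+1}$. Fix $L'$ and uniformly bounded deterministic linear maps $w_{nj}$. With probability $1-o(1)$,

$$\max_{n\le N\log^2N}\Big\|\sum_{j<n}w_{nj}\,\zeta_j\,\mathbf 1\{\|X_j\|\le L'\}\Big\|\le N^{-1/3}.\tag{13}$$

Indeed, (10) and Burkholder's inequality bound each sum by $CN^{-1/2}\log N$ in $L^8$. Markov's inequality and a union bound give (13).

Taking $w_{nj}=1$ and using Gronwall's inequality, SGD follows (2) up to $o(1)$ on each bounded time window in $[0,\log^2N]$ on which the ODE solution stays bounded.

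**Step 2: the Gaussian term.** Let $q(t)=z(t)/(p+2)$ and $L_0=1+\sup_t\|q(t)I\|$. Define

$$e_n=N^{-1/2}\prod_{j<n}\Big(1+\frac{\beta(j/N)}N\Big),\qquad M_n=\sqrt N\,m_0+\sum_{j<n}\frac{\zeta_j^m}{e_{j+1}}\mathbf 1\{\|X_j\|\le L_0\}.$$

The sequence $e_n$ is nondecreasing. Uniformly for $n\le N\log^2N$, it equals $(1+o(1))N^{-1/2}e^{A(n/N)}$.

By (10), the $j$th increment of $M$ has second moment at most $CN^{-1}e^{-\omega j/N}$, and the fourth moments sum to $O(1/N)$. Thus $M_\infty$ exists and $\sup_n\|M_n\|$ is tight. Doob's inequality gives

$$\mathbb E\sup_{n\ge NT}\|M_n-M_\infty\|^2\le Ce^{-\omega T}.$$

On $[0,T]$, Step 1 shows that $X(t)$ is uniformly close to $(0,q(t)I)$. At such a point the entries of $\Delta\lambda u^T$ are centered and uncorrelated, by sign symmetry. Their variance is

$$\mathbb E[\Delta^2\lambda_1^2u_1^2]=q\,\mathbb E\big(\theta\chi^2_{r+2}-q\chi^2_{p+2}\big)^2=q\big[(1+a-z)^2+a(1+a)+bz^2\big],$$

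where the two chi-square variables are independent. Apply the martingale central limit theorem conditionally on $W_0$, and then let $T\to\infty$. Jointly with (3), we obtain

$$M_\infty\Rightarrow p^{-1/2}(G_0+\sigma G_1),$$

with $\sigma$ given by (6).

**Step 3: the nonlinear terms.** Put $Y_n=Q_n-q(n/N)I$. While $\|X_j\|\le L_0$,

$$Y_{j+1}=\Big(1+\frac{\mathcal L(j/N)}N\Big)Y_j+\frac1NO\big(\|m_j\|^2+\|Y_j\|^2+N^{-1}\big)+\zeta_j^Q,$$

$$m_{j+1}=\Big(1+\frac{\beta(j/N)}N\Big)m_j-\frac\gamma N(\operatorname{tr}Y_j+2Y_j)m_j+\zeta^m_j .$$

By (11), the propagator of the first recursion from step $j$ to step $n$ has norm at most $Ce^{-\nu(n-j)/N}$. Use it as $w_{nj}$ in (13). With probability $1-o(1)$, variation of constants gives

$$\|Y_n\|\le CN^{-1/3}+\frac CN\sum_{j<n}e^{-\nu(n-j)/N}\big(\|m_j\|^2+\|Y_j\|^2\big),$$

$$\Big\|\frac{m_n}{e_n}-M_n\Big\|\le\frac CN\sum_{j<n}\|Y_j\|\frac{\|m_j\|}{e_j}.$$

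Suppose that $\sup_n\|M_n\|\le L$ with $L\ge1$, and note that $N^{-1}\sum_{j<n}e_j^2\le Ce_n^2$. Choose $C_1$ large, then $C_2$ large, then $\varepsilon_0$ small. For large $N$, induction on $n$ shows that, as long as $Le_n\le\varepsilon_0$,

$$\|Y_n\|\le C_1\big(N^{-1/3}+L^2e_n^2\big),\qquad \Big\|\frac{m_n}{e_n}-M_n\Big\|\le C_2L\big(N^{-1/3}\log N+L^2e_n^2\big)\le L.\tag{14}$$

These bounds also keep $\|X_n\|\le L_0$. Since $e_n\to Ke^{\omega t}$ at $n=\lfloor N(t_\star+t)\rfloor$, they prove the second assertion.

**Step 4: identification of the limit.** Pass to a subsequence and use Skorokhod's representation. We may then argue on a sample point where $KM_\infty\to Z$, the suprema $\sup_n\|M_n\|$ stay below some $L$, and the estimates above hold for large $N$.

On a half-line $t\le-T_L$, the shifted paths are bounded by (14). By Step 1 they satisfy the integral form of (2) up to $o(1)$ on compact sets. They are therefore relatively compact, and each limit solves (2). By (14), each limit also satisfies (12), so it equals $X_Z$. Step 1 extends the convergence beyond $-T_L$. ∎

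*Proof of Theorem 1.* For $\|Z\|=1$, equations (2) and (12) give $\frac d{dt}\log\|m\|=\omega+O(e^{2\omega t})$. A small level $\varepsilon$ is therefore crossed transversally, at time $\omega^{-1}\log\varepsilon+O(\varepsilon^2)$. The time-shift identity in Lemma 1 handles general $Z$. Proposition 3 transfers the crossing time to SGD. ∎

### A.4 Convergence of the orbits

**Lemma 4.** *Under (i) or (ii) of Theorem 2, every orbit $X_Z$ with $Z$ of full rank is global and bounded, and $\mathcal R(X_Z(t))\to0$ as $t\to\infty$.*

*Proof.* Use the coordinates of Lemma 2. For $i\le r$ let $\theta_i=\theta$ and $\mu_i=m_{ii}^2$. For $i>r$ let $\theta_i=\mu_i=0$. Put

$$s=\sum_iQ_i,\qquad P_i=Q_i-\mu_i,\qquad d_i=\theta_i-Q_i,\qquad g_i=\delta+2d_i.$$

Then $\delta=\sum_id_i$, and

$$\mathcal R=\mathcal R_0+4\theta\sum_{i\le r}P_i,\qquad \mathcal R_0=\sum_id_ig_i=\delta^2+2|d|^2 .$$

Equations (2) become $\dot\mu_i=2\gamma g_i\mu_i$ and

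$$\frac{\dot Q_i}\gamma=Q_i\big[2\delta+\gamma\mathcal R-4Q_i(1+\gamma\delta-2\gamma Q_i)\big]+4\theta\mu_i\big[1+\gamma(\delta+2\theta-4Q_i)\big].\tag{15}$$

Substituting $\mu_i=Q_i-P_i$ in $\mathcal N$ gives

$$\operatorname{tr}\mathcal N=s\mathcal R_0+4\sum_iQ_id_ig_i+4\theta\sum_{i\le r}P_i(1+2\theta-2g_i).\tag{16}$$

We use the function of Lotka–Volterra type

$$\Phi=s-\theta\sum_{i\le r}\log\mu_i=\operatorname{tr}P+\sum_{i\le r}(\mu_i-\theta\log\mu_i),$$

which is bounded below. Since $\dot s/\gamma=2\sum_iQ_ig_i-4\theta\sum_{i\le r}P_i+\gamma\operatorname{tr}\mathcal N$, we have

$$\dot\Phi/\gamma=-\mathcal R-\mathcal R_0+\gamma\operatorname{tr}\mathcal N.\tag{17}$$

**Case (i).** For $\xi=\|D\|$ we have $4|\delta|\xi+8\xi^2\le2\delta^2+10\xi^2\le5\mathcal R$. By (8), it follows that $\operatorname{tr}\mathcal N\le6s\mathcal R$. At $s=1+\theta$, the assumption $6\gamma(1+\theta)<1$ gives

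$$\dot s/\gamma\le2\delta s+4\theta\|m\|^2-4\|Q\|^2+\mathcal R=-\theta^2-2\|Q\|^2<0 .$$

The trajectory (4) starts at $s=1$. Hence the plateau, and then all of $X_Z$, lie in $\{s<1+\theta\}$.

Equation (17) now gives $\dot\Phi\le-\nu\mathcal R$, so $\int^\infty\mathcal R\,dt<\infty$. The orbit is bounded, so $\dot{\mathcal R}$ is bounded and $\mathcal R\to0$.

**Case $r=1$, $\gamma<1/3$.** Write $g=g_1$ and $d=d_1$, and let $q$ be the common value of $Q_2,\dots,Q_p$. Then $g=3-3Q_1-(p-1)q$, which tends to $\omega/\gamma>0$ as $t\to-\infty$. While $g\ge0$, the orbit is bounded and $Q_1\le1$.

If $p\ge2$, equation (15) gives

$$\frac d{dt}(Q_1-q)=\ell(t)(Q_1-q)+4\gamma\mu_1\big[1+\gamma(g-2Q_1)\big].$$

Here $\ell(-\infty)<0$ by (11), and the last term is positive while $g\ge0$. Hence $Q_1\ge q$ on this interval. At a point where $g=0$, it follows that $q\le3/4$.

At such a point, $3d=(p-1)q$, $\delta=-2d$ and $\mathcal R=4P_1+6d(d+q)$. Equation (15) then yields

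$$\dot g/\gamma=12P_1(1-\gamma-2\gamma Q_1)+6d(d+q)(2-3\gamma-4\gamma q)\ge2(1-3\gamma)\mathcal R.\tag{18}$$

For $p=1$ the terms containing $d$ are absent. Since $P_1>0$, the function $g$ never reaches zero.

Thus $\mu_1$ increases to a positive limit. The $\omega$-limit set is invariant and $\mu_1$ is constant on it, so $g=\dot g=0$ there. By (18), $\mathcal R=0$ on this set.

**Case $r\ge2000$, $\gamma<\gamma_s$.** Let $\pi_i=Q_i/s$. We first show that the orbit remains in the region

$$\text{(a) }\sum_i(\pi_i-\theta)_+\le\tfrac23,\qquad\text{(b) }\max_i\pi_i\le9\theta,\qquad\text{(c) }|\delta|\le20\theta .$$

The plateau is an interior point, since there $\pi_i=1/p\le\theta$ and $|\delta|<2\theta$. Throughout the region,

$$Q_i\le10\theta,\qquad \sum_i\pi_i^2\le\theta+\tfrac23\cdot9\theta=7\theta,\qquad \mathcal R\le17\theta .$$

Write (15) as $\dot Q_i=\gamma Q_i(2\delta+\gamma\mathcal R+4f_i)$. Then

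$$|f_i+\pi_i-\theta\mu_i/Q_i|\le(180+400+58)\theta^2\le\theta/3 .$$

The three terms bound $|Q_i-\pi_i|$, $Q_i|\delta-2Q_i|$ and $\theta|\delta+2\theta-4Q_i|$. Since $0\le\mu_i\le Q_i$, we obtain

$$-\pi_i-\tfrac13\theta\le f_i\le-\pi_i+\tfrac43\theta .$$

With $\bar f=\sum_i\pi_if_i$, we have $\dot\pi_i=4\gamma\pi_i(f_i-\bar f)$ and $-\frac{22}3\theta\le\bar f\le\frac43\theta$. We check each part of the boundary.

- Condition (a) says that $\pi(\mathcal I)-\theta|\mathcal I|\le2/3$ for every index set $\mathcal I$. If equality holds, then $\mathcal I$ is a proper subset, $\pi_i\le\theta$ outside it, and $\theta|\mathcal I|\le\pi(\mathcal I)/3$. By Cauchy–Schwarz, the $\pi$-average of $\pi_i$ over $\mathcal I$ is at least $3\theta$. The average of $f_i$ is thus at most $-\frac53\theta$ on $\mathcal I$ and at least $-\frac43\theta$ outside. Hence $\pi(\mathcal I)$ strictly decreases.
- If $\pi_i=9\theta$, then $f_i\le-\frac{23}3\theta<\bar f$, so $\pi_i$ strictly decreases.
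- The quantity $\dot s/(\gamma s)=2\delta+\gamma\mathcal R+4\bar f$ is positive at $\delta=20\theta$ and negative at $\delta=-20\theta$. Hence $|\delta|$ strictly decreases there.

The region is therefore invariant. Now define

$$\Psi=\operatorname{tr}P+(1-4\theta\gamma)\sum_{i\le r}(\mu_i-\theta\log\mu_i),$$

which is bounded below. The derivative of $\Psi-\Phi$ is $-8\theta\gamma^2\sum_{i\le r}(\mu_i-\theta)g_i$. Combining this with (16), (17) and $P_i+\mu_i-\theta=-d_i$ gives

$$\frac{\dot\Psi}\gamma=-4\theta\Big(1-\frac\gamma{\gamma_s}\Big)\sum_{i\le r}P_i-(2-\gamma s)\mathcal R_0+\gamma\sum_i(4Q_i+8\theta_i)\,d_i(\delta+2d_i).$$

The vector $(4Q_i+8\theta_i)_i$ has Euclidean norm at most $19\sqrt\theta$ and entries at most $48\theta$. The last sum is therefore bounded in absolute value by

$$19\sqrt\theta\,|\delta||d|+96\theta|d|^2\le\big(9.5\sqrt\theta+48\theta\big)\mathcal R_0\le\mathcal R_0/4 .$$

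Since $2-\gamma s\ge0.99$, we get $\dot\Psi\le-\nu\mathcal R$, and we conclude as in case (i). ∎

### A.5 Dynamics near the zero-error manifold

We return to general, nondiagonal states. Define

$$\Gamma=\theta I_r-m^Tm,\qquad J=\operatorname{tr}(m^TPm),\qquad V=\operatorname{tr}P+\frac r2\|\Gamma\|^2 .$$

The block decomposition of $D$ along the teacher subspace gives

$$\delta=\operatorname{tr}\Gamma-\operatorname{tr}P,\qquad \mathcal R=\mathcal R_1+4J,\qquad \mathcal R_1=\delta^2+2\|\Gamma\|^2+2\|P\|^2 .$$

Near the manifold we therefore have $\mathcal R\le CV$ and $V\le C\sqrt{\mathcal R}$.

By (8),

$$H:=\mathbb E[\Delta^2y]=\frac{4J}{\gamma_s}+H_1,\qquad H_1=\mathcal R_1+4\theta\delta\operatorname{tr}\Gamma+8\theta\|\Gamma\|^2 .$$

The cross term is at most $4\sqrt\theta|\delta|\|\Gamma\|$ in absolute value. This is bounded both by $\frac12\delta^2+8\theta\|\Gamma\|^2$ and by $2\theta\delta^2+2\|\Gamma\|^2$. Hence

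$$\tfrac12\mathcal R_1\le H_1\le2\mathcal R_1/\gamma_s .$$

Below, $\simeq$ denotes equality up to $O(\mathcal R^{3/2})$. From $\hat y=y-\Delta$ and $m^TW=\theta U^T-U^TD$, we get

$$\operatorname{tr}\mathcal N\simeq H,\qquad \operatorname{tr}(m^T\mathcal Nm)\simeq\theta H.$$

We also have $\|Pm\|^2\le\|P\|J\simeq0$, and so $\operatorname{tr}(m^TPQm)\simeq\theta J$. Equations (2) and (9) then give

$$\operatorname{tr}\dot P/\gamma\simeq2\delta\operatorname{tr}P-4J-4\|P\|^2+\gamma H,\qquad r\operatorname{tr}(\Gamma\dot\Gamma)/\gamma\simeq-2\delta\operatorname{tr}\Gamma-4\|\Gamma\|^2,$$

and therefore

$$\dot V/\gamma\simeq-2\mathcal R_1-4J+\gamma H\le-(1-\gamma/\gamma_s)(2\mathcal R_1+4J).\tag{19}$$

The same equations give

$$\dot J/\gamma\simeq\theta(\gamma H-4J)\ge\theta\big[4(\gamma/\gamma_s-1)J+\tfrac12\gamma\mathcal R_1\big].\tag{20}$$

**Lemma 5.** *Let $\gamma<\gamma_s$. There is $v_0>0$ such that the following holds for large $N$. If $V(X_0)\le v\le v_0$, then with probability at least $1-Cv^{1/4}$ the iterates converge to a point $\sqrt\theta\,S_\infty U^T$ with $\|S_\infty-\mathsf S(m_0)\|\le v^{1/4}$.*

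*Proof.* Let $\tau$ be the first step at which $V>v_0$. For small $v_0$ and large $N$, equations (10) and (19) give

$$\mathbb E_n[V_{n+1}-V_n]\le-\nu\mathcal R_n/N\qquad(n<\tau).$$

Hence $\mathbb P(\tau<\infty)\le v/v_0$. Summing this inequality, and the one that it implies for the concave function $\sqrt V$, we obtain

$$\mathbb E\sum_{n<\tau}\frac{\mathcal R_n}N\le Cv,\qquad \mathbb E\sum_{n<\tau}\frac{\mathcal R_n}{N\sqrt{V_n}}\le C\sqrt v.\tag{21}$$

Terms with $V_n=0$ are read as zero. On $\{\tau=\infty\}$, it follows that $\mathcal R_n\to0$ and $V_n\to0$.

Extend $\mathsf S$ from a neighborhood of $\{V\le v_0\}$ to a smooth function with compact support. We have

$$\dot m=\gamma m(\delta+2\Gamma)-2\gamma Pm.$$

The first term changes only the singular values of $m$, so it does not move $\mathsf S$. Therefore

$$\|\dot{\mathsf S}\|\le C\|Pm\|\le C\sqrt{V\mathcal R}\le C\mathcal R/\sqrt V .$$

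By (10) and (21), the drift of $\mathsf S(m_{n\wedge\tau})$ has expected total variation at most $C\sqrt v$. Its martingale part has variance at most $Cv/N$. Thus $\mathsf S(m_{n\wedge\tau})$ converges, and its expected total displacement is at most $C\sqrt v$. Markov's inequality and the bound $\|W-\sqrt\theta\,\mathsf S(m)U^T\|^2\le CV$ finish the proof. ∎

*Proof of Theorem 2.* Fix $v\le v_0$. By Lemma 4, there is a deterministic $T$ such that $V(X_Z(T))<v$ with probability at least $1-v$. By Proposition 3, for large $N$, SGD satisfies $V\le v$ at time $t_\star+T$ with probability at least $1-2v$.

By Proposition 3 and Lemma 2, the polar factor at that time converges in law to $\mathsf S(Z)=\mathsf S(G_0+\sigma G_1)$, jointly with (3). Apply Lemma 5 from that time on, let $N\to\infty$, and then let $v\to0$. This proves convergence and (7).

The same argument bounds the hitting time of $\{\mathcal R\le\varepsilon\}$ from above. The lower bound follows from $\mathcal R\ge2\theta-4\theta\|m\|^2$ and the second assertion of Proposition 3. ∎

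*Proof of Theorem 3.* By (20), there is $c_0>0$ such that $\dot J\ge\nu\mathcal R$ whenever $\mathcal R\le c_0$. We work in this region.

Both $\mathcal R$ and $J=\|U^TD(I-UU^T)\|^2$ are quadratic forms in $D$, and $D$ has rank at most $p+r$. With $B=W^TW$,

$$D_{n+1}-D_n=-\frac\gamma N\Delta\,(Bxx^T+xx^TB)-\frac{\gamma^2}{N^2}\Delta^2\hat y\,xx^T .$$

In every $L^k$, this increment has norm $O(\sqrt{\mathcal R/N})$ and trace $O(\sqrt{\mathcal R}/N)$. Its inner product with a fixed matrix of unit norm and bounded rank is $O(\sqrt{\mathcal R}/N)$. The increments of $\mathcal R$ and $J$ are therefore $O(\mathcal R/N)$ in every $L^k$.

Let $\Xi=J+\kappa\mathcal R$, with $\kappa>0$ small and fixed, so that $\Xi$ is comparable to $\mathcal R$. The ratio $\Theta_n=\Xi_{n+1}/\Xi_n$ is a polynomial in $x_n$ of degree at most 16. It equals one at $x_n=0$, so $\Xi_n>0$ for all $n$ almost surely. By (10), for large $N$,

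$$\mathbb E_n\Theta_n\ge1+\nu/N,\qquad \|\Theta_n-1\|_{L^4}\le C/N .$$

The Carbery–Wright inequality [16] states that a nonzero polynomial $f$ of degree at most $d$ in a Gaussian vector satisfies

$$\mathbb P\big(|f|\le\varepsilon\|f\|_{L^2}\big)\le Cd\,\varepsilon^{1/d},$$

with $C$ independent of the dimension. It gives $\mathbb E_n\log^2\Theta_n\le C$.

For $\Theta\ge1/2$ we have $\log\Theta\ge(\Theta-1)-(\Theta-1)^2$. The event $\Theta_n<1/2$ has probability $O(N^{-4})$, so it contributes $O(N^{-2})$ by Cauchy–Schwarz. Hence $\mathbb E_n\log\Theta_n\ge\nu/(2N)$ for large $N$.

By the strong law for martingales, $\Xi_n\to\infty$ almost surely on the event that $\mathcal R_n\le c_0$ for all large $n$. Since $\Xi\le C\mathcal R$, this event has probability zero. ∎

### A.6 Optimal learning rate and size of the noise

*Proof of the Corollary.* The function (5) is strictly concave, and its derivative has the sign of $c\sqrt\Lambda-(b+c\gamma)$. This is positive at $\gamma=0$. At $\gamma=\gamma_e$ it is negative, because there

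$$\sqrt\Lambda=\frac{|1-a|}{1+a}\le\frac1{1+a},\qquad b+c\gamma_e=\frac{c+a}{1+a}.$$

We use the identities

$$c\Lambda=(a+b)(1+b)-(b+c\gamma)^2,\qquad 1+c=(1+a)(1+b).$$

They show that the critical point satisfies $(b+c\gamma)^2=c(a+b)/(1+a)$. There,

$$\omega=\frac{(1+a)(b+c\gamma)}c-1=\sqrt{1+\frac{a^2}c}-1,$$

which is the stated value. ∎

Finally, we bound $\sigma$. Since $z\ge1$ and $\beta\le a\gamma$, equation (6) gives

$$\sigma^2\ge\frac{\gamma\,p(1+a)}{2(p+2)}\ge\frac\gamma6 .$$

As $\gamma\to0$, the solution of (4) relaxes to $z_-=1+O(\gamma)$ at a rate of order $\gamma$. Thus $A(t)\ge a\gamma t/2-C$, with $C$ independent of $\gamma$, and $\sigma^2=O(\gamma)$.

If $p=r\ge2$, then $z(0)=1+a$, so $\beta\le\omega$. Equation (6) then gives

$$\sigma^2\ge\frac{p\gamma^2a(1+a)}{2(p+2)\,\omega}.$$

In this case $\gamma_s=\gamma_e$, and (5) shows that $\omega\to0$ as $\gamma\uparrow\gamma_s$. Hence $\sigma\to\infty$.
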